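# A short Eulerian proof of the sharp Strichartz estimates for water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both theorems of H. Q. Nguyen: the lossless Strichartz estimates for gravity waves and the semiclassical ones for gravity-capillary waves. The proof uses no Lagrangian coordinates and quotes no parametrix or dispersive estimate. Its main step is an energy estimate for a single wave packet. For gravity waves it lowers the required regularity to $s>\frac43+\frac d2$ in every dimension.

## 1. Introduction

Let $I=[0,T]$. Consider a fluid below the graph $y=\eta(t,x)$, $x\in\mathbb R^d$, whose surface is separated from the bottom (if any) by a strip of fixed width. With $G(\eta)$ the Dirichlet–Neumann operator, the traces of the velocity are
$$B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{1+|\nabla\eta|^2},\qquad V=\nabla\psi-B\nabla\eta .$$
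The water waves system with surface tension $\kappa$ is
$$\partial_t\eta=G(\eta)\psi,\qquad \partial_t\psi+g\eta-\kappa\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}+\frac{|\nabla\psi|^2-(1+|\nabla\eta|^2)B^2}{2}=0 .$$
When $\kappa=0$, solutions are understood, as in [ABZ3, N], to satisfy the Taylor condition $\inf a>0$. Here $a$ is minus the vertical derivative of the pressure at the surface. We write $W^{r,\infty}$ for the Hölder space if $r\notin\mathbb N$ and for the usual Sobolev space if $r\in\mathbb N$.

**Theorem 1.** Let $(\eta,\psi)$ be a solution on $I$, and write $r=s-\frac d2+\mu$.

**(G)** Let $\kappa=0$, $d\ge1$ and $s>\frac43+\frac d2$. Suppose $\eta,\psi\in C(I;H^{s+1/2})$ and $B,V\in C(I;H^s)$. Then
$$\eta,\psi\in L^p(I;W^{r+\frac12,\infty}),\qquad B,V\in L^p(I;W^{r,\infty}).$$
Here $p=4$, $\mu=\frac18$ if $d=1$, and $p=2$, $0<\mu<\frac14$ if $d\ge2$.

**(C)** Let $\kappa>0$ (normalized to $1$), $d\geq2$ and $s>\frac52+\frac d2$. Suppose $(\eta,\psi)\in C(I;H^{s+1/2}\times H^s)$. Then, for $0<\mu<\frac12$,
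$$(\eta,\psi)\in L^2(I;W^{r+\frac12,\infty}\times W^{r,\infty}).$$

### Previous results

Nguyen [N, Theorems 1.1 and 1.2] proved (C), and proved (G) for $s>\frac53+\frac12$ when $d=1$ and for $s>3$ when $d=2$. Both of his proofs rely on the dispersive estimate of Koch and Tataru [KT]. To apply it to gravity waves, he passes to Lagrangian coordinates, estimates all derivatives of the flow and of the transformed amplitudes, and controls the remainders by a "pseudo-dispersive" estimate.

For gravity waves, estimates with loss hold at lower regularity, by Alazard–Burq–Zuily [ABZ4] and Ai [A1]. These proofs also use Lagrangian coordinates. For $d=1$ and $s>\frac{11}8$, Ai [A2] obtained the gain $\frac18-\varepsilon$, with $L^2$ instead of $L^4$ in time. That proof is Eulerian, and uses eikonal phases, local smoothing and the nonlinear structure of the system. For small data in infinite depth and $d\ge2$, Ifrim–Pineau–Tataru [IPT] obtained global Strichartz-type bounds near the scaling regularity.

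For gravity-capillary waves, the one-dimensional semiclassical estimate at $s>\frac52$ is in [ABZ2]. Ai [A3] derives Strichartz estimates for rough symbols of order $1\le m\le2$ from Tataru's phase-space representation of the propagator [T]. That range includes the capillary order $\frac32$ but not the gravity order $\frac12$.

### What is new

The theory in [KT, T] requires bounded second derivatives of the rescaled Hamiltonian $H$. For gravity waves the transport term prevents this: it makes $H_{xx}$ grow with $\xi$, and cutting it off in $\xi$ makes $H_{\xi\xi}$ too large.

We observe that a wave packet stays coherent if $H_{xx}$ is bounded *only at the frequency of that packet* (Lemma 3). The transport term can therefore be left as it is. The change of coordinates disappears, with all the estimates it requires and the regularity it costs. The dispersive estimate follows by superposing packets that leave a single point, and (G) and (C) differ only in the choice of two scales. To my knowledge, the extension of (G) to $s>\frac43+\frac d2$ is also new.

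The general plan of rescaling to unit time, following packets along rays and showing that the rays spread is that of [KT, T]. Recentring position and momentum on a classical trajectory goes back to Hepp [H]. Smoothing coefficients and summing over short time intervals are standard devices [S, BC, BGT].

Like [N], we start from the paradifferential form of the equations in [ABZ1, ABZ3], recalled in Section 5. It contains no dispersive estimate. Everything else we quote is textbook material.

## 2. Notation and the linear theorem

Let $D=-i\nabla$. Let $S_\lambda$ be the usual radial Littlewood–Paley multiplier, equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. Put $\Delta_1=S_1$ and $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda=2,4,\dots$. The Zygmund norm is $\|v\|_{C^r_*}=\sup_\lambda\lambda^r\|\Delta_\lambda v\|_\infty$. For non-integer $r>0$ we have $C_*^r=W^{r,\infty}$.

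A symbol $b$ belongs to $\Gamma^k_\rho$ if $\|\partial_\xi^\beta b(\cdot,\xi)\|_{W^{\rho,\infty}}\lesssim_\beta|\xi|^{k-|\beta|}$ for $|\xi|\gtrsim1$. Its paradifferential operator is
$$T_b=\sum_\nu (S_{\nu/8}b)(x,D)\,\Delta_\nu\,\varrho(D),$$
where $S_{\nu/8}$ acts in $x$ and the even cutoff $\varrho$ removes a neighbourhood of $\xi=0$. All symbol bounds are uniform in time. We use these standard facts ([M], [ABZ3, §2]).

* **(P1)** If $b\in\Gamma^k_0$, then $T_b$ maps $H^\sigma$ to $H^{\sigma-k}$ and $C_*^\sigma$ to $C_*^{\sigma-k}$.
* **(P2)** If $b\in\Gamma^k_\rho$, $b'\in\Gamma^{k'}_\rho$ and $0<\rho\le1$, then $T_bT_{b'}-T_{bb'}$ maps $H^\sigma$ to $H^{\sigma-k-k'+\rho}$.
* **(P3)** For $\sigma>0$, $\|vw-T_vw\|_{H^\sigma}\lesssim\|v\|_{H^\sigma}\|w\|_\infty$.

Let $V(t,x)$ be a real vector field and $A(t,x)$ a uniformly positive definite real symmetric matrix. Assume both are bounded and uniformly continuous on $I\times\mathbb R^d$. Consider
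$$\partial_tu+T_V\cdot\nabla u+iT_\gamma u=f,\qquad \gamma=(\xi\cdot A\xi)^{m/2},\qquad u\in L^\infty(I;H^\sigma),\tag{1}$$
in either of the following cases.

| Case | $m$ | $V$ | $A$ | $f$ | gain $\mu_p$ |
|---|---|---|---|---|---|
| (G) | $1/2$ | $L^\infty W^{4/3,\infty}$ | $L^\infty W^{2/3,\infty}$ | $L^\infty H^\sigma$ | $1/(2p)$ |
| (C) | $3/2$ | $L^\infty W^{1,\infty}$ | $L^\infty W^{2,\infty}$ | $L^\infty H^{\sigma-1/2}$ | $1/p$ |

**Theorem 2.** If $2<p<\infty$ and $pd\ge4$, then $u\in L^p(I;C_*^{\sigma-d/2+\mu_p})$.

## 3. One wave packet

Write $b\in\mathcal B$ if $b$ and all its $(x,\xi)$-derivatives are bounded, uniformly in $t$ and in all other parameters. By the Calderón–Vaillancourt theorem [Z, Theorem 4.23], the Weyl operator $b^w$ is then uniformly bounded on $L^2$. For any symbol $b$ and any affine function $z(x,\xi)$,
$$[x_j,b^w]=i(\partial_{\xi_j}b)^w,\qquad [D_j,b^w]=-i(\partial_{x_j}b)^w,\qquad (bz)^w=b^wz^w+\tfrac12[z^w,b^w].\tag{2}$$

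Let $H=W(t,x)\cdot\xi+q(t,x,\xi)$, where $W$ and $q$ are real and continuous in $t$ with values in $C_b^\infty$. No uniformity is required in these bounds.

The operator $\mathcal L=\partial_t+iH^w$ has a unitary propagator that preserves the Schwartz class. Indeed, its transport part $\partial_t+W\cdot\nabla+\frac12\operatorname{div}W$ is solved by characteristics. The perturbation $q^w$ is self-adjoint and, by (2), bounded for each norm $\sum_{|\alpha|+|\beta|\le N}\|x^\alpha D^\beta v\|_2$.

A *ray* is a solution of $\dot x_t=H_\xi$, $\dot\xi_t=-H_x$. Fix a Schwartz function $\varphi$ with $\varphi(0)=1$ and $\operatorname{supp}\hat\varphi\subset\{|\xi|\le\frac18\}$, and put
$$\varphi_{y,\xi}(x)=e^{i\xi\cdot(x-y)}\varphi(x-y).$$

**Lemma 3.** Let $(x_t,\xi_t)$, $0\le t\le1$, be a ray such that
$$H_{\xi\xi}(t,x,\xi),\quad H_{x\xi}(t,x,\xi),\quad H_{xx}(t,x,\xi_t)\quad\text{belong to }\mathcal B .$$
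Then the solution of $\mathcal Lv=0$, $v(0)=\varphi_{x_0,\xi_0}$ satisfies $|v(t,x)|\lesssim_N\langle x-x_t\rangle^{-N}$ for every $N$.

*Proof.* Let $Z_1,\dots,Z_{2d}$ be the components of $(x-x_t,\,D-\xi_t)$. By (2) and the ray equations,
$$[\mathcal L,Z_j]=\big(F-F(x_t,\xi_t)\big)^w,$$
where $F$ is the $j$-th component of $(H_\xi,-H_x)$. Expand the difference by moving first in $\xi$ and then in $x$:
$$\begin{aligned}F(x,\xi)-F(x_t,\xi_t)={}&(\xi-\xi_t)\cdot\int_0^1F_\xi\big(x,\xi_t+\rho(\xi-\xi_t)\big)\,d\rho\\&+(x-x_t)\cdot\int_0^1F_x\big(x_t+\rho(x-x_t),\xi_t\big)\,d\rho .\end{aligned}$$
Here $H_{xx}$ occurs only at the frequency $\xi_t$, so both integrals belong to $\mathcal B$. By (2),
$$[\mathcal L,Z_j]=b_{j0}^w+\sum_kb_{jk}^wZ_k,\qquad b_{j0},\,b_{jk}\in\mathcal B .$$

Let $Z^\alpha$ be a product of $|\alpha|\le N$ of the operators $Z_j$, in any order. Apply the Leibniz rule to $[\mathcal L,Z^\alpha]$, and use (2) to move the Weyl operators to the left. This gives
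$$\mathcal LZ^\alpha v=\sum_{|\beta|\le N}b_{\alpha\beta}^wZ^\beta v,\qquad b_{\alpha\beta}\in\mathcal B .$$
Since $H^w$ is symmetric, $E_N=\sum_{|\alpha|\le N}\|Z^\alpha v\|_2^2$ satisfies $E_N'\lesssim_N E_N$. Its initial value depends only on $\varphi$ and $N$. By Gronwall's inequality and Sobolev embedding, the functions $e^{-i\xi_t\cdot x}v(t,x+x_t)$ stay in a bounded subset of the Schwartz class. ∎

## 4. Proof of Theorem 2

Bernstein's inequality handles bounded frequencies, so let $\lambda$ be a large dyadic number. Constants below do not depend on $\lambda$. Define a time scale $\tau$ and a length scale $\ell$ by
$$\text{(G)}\quad\tau=1,\ \ \ell=\lambda^{-3/4};\qquad\qquad\text{(C)}\quad\tau=\ell=\lambda^{-1/2}.$$
In both cases $\ell^2=\tau\lambda^{m-2}$ and $1+\lambda^{m-1}\lesssim\tau^{-1}$.

### Step 1. Smoothing the coefficients

Let $F_\ell$ denote the convolution of $F$ in $x$ with an even, nonnegative mollifier of width $\ell$. If $F\in W^{\rho,\infty}$ with $0<\rho\le2$, then $|F-F_\ell|+\ell^k|\nabla^kF_\ell|\lesssim_k\ell^\rho$ for integers $k\ge\rho$.

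In case (G), $\lambda\ell^{4/3}=\lambda^m\ell^{2/3}=\tau^{-1}$. In case (C), $\lambda\ell=\lambda^m\ell^2=\tau^{-1}$. So in both cases
$$\begin{aligned}\lambda|V-V_\ell|+\lambda^m|A-A_\ell|&\lesssim\tau^{-1},\\ |\nabla V_\ell|+\lambda^{m-1}|\nabla A_\ell|&\lesssim\tau^{-1},\\ \ell^k\big(\lambda|\nabla^kV_\ell|+\lambda^m|\nabla^kA_\ell|\big)&\lesssim_k\tau^{-1}\qquad(k\ge2).\end{aligned}\tag{3}$$

Fix a real $\chi\in C_c^\infty(\mathbb R^d\setminus0)$ equal to $1$ for $\frac1{16}\le|\omega|\le16$. Set
$$Q(A,\omega)=\chi(\omega)(\omega\cdot A\omega)^{m/2},\qquad h_\lambda=V_\ell\cdot\xi+\lambda^mQ(A_\ell,\xi/\lambda).$$
The transport term is not cut off. Put $u_\lambda=\Delta_\lambda u$ and
$$c_\lambda(t)=\lambda^\sigma\Big(\sum_{\nu\sim\lambda}\|\Delta_\nu u(t)\|_2+\tau\|\Delta_\lambda f(t)\|_2\Big),$$
so that $\sum_\lambda c_\lambda(t)^2\lesssim1$. We claim that
$$(\partial_t+ih_\lambda^w)u_\lambda=F_\lambda,\qquad \|u_\lambda(t)\|_2+\tau\|F_\lambda(t)\|_2\lesssim\lambda^{-\sigma}c_\lambda(t).\tag{4}$$

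With $h=V\cdot\xi+\gamma$, we have
$$F_\lambda=\Delta_\lambda f+i[T_h,\Delta_\lambda]u+i(h_\lambda^w-T_h)u_\lambda .$$
The commutator involves only frequencies $\nu\sim\lambda$. Its $L^2$ operator norm is $O(\tau^{-1})$ by (P2), because $V\cdot\xi\in\Gamma^1_1$, while $\gamma\in\Gamma^{1/2}_{1/2}$ in case (G) and $\gamma\in\Gamma^{3/2}_1$ in case (C).

For the last term, suppose an amplitude $b(x,y,\xi)$ is supported in $|\xi|\lesssim\lambda$ and satisfies
$$|\partial_\xi^\beta b|\lesssim_\beta\tau^{-1}\lambda^{-|\beta|}\langle\lambda(x-y)\rangle .\tag{5}$$
Integration by parts bounds the kernel $\int e^{i(x-y)\cdot\xi}b\,d\xi$ by $C\tau^{-1}\lambda^d\langle\lambda(x-y)\rangle^{-d-1}$. By Schur's test, the operator has norm $O(\tau^{-1})$. We apply this twice.

* We have $(T_h-h_\lambda(x,D))u_\lambda=\sum_{\lambda/2\le\nu\le2\lambda}(S_{\nu/8}h-h_\lambda)(x,D)\Delta_\nu u_\lambda$. For $\lambda/4\le|\xi|\le4\lambda$, the symbol $S_{\nu/8}h-h$ obeys (5) by the regularity just listed. So does $h-h_\lambda$, by the first line of (3).
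* The operator $h_\lambda(x,D)-h_\lambda^w$ is the sum of $\frac i2\operatorname{div}V_\ell$ and the operator with amplitude $\lambda^m[Q(A_\ell(x),\xi/\lambda)-Q(A_\ell(\frac{x+y}2),\xi/\lambda)]$. By the second line of (3), the first term is $O(\tau^{-1})$ and the amplitude obeys (5).

This proves (4).

### Step 2. The dispersive estimate

Let $U_\lambda(t_1,t_0)$ be the propagator of $\partial_t+ih_\lambda^w$. Let $P_\lambda=S_{2\lambda}-S_{\lambda/4}$, so that $P_\lambda u_\lambda=u_\lambda$.

**Proposition 4.** There is $\theta_0\in(0,1]$, independent of $\lambda$, such that for $|t_1-t_0|\le\theta_0\tau$ the kernel $K_\lambda$ of $P_\lambda U_\lambda(t_1,t_0)P_\lambda$ satisfies
$$|K_\lambda(x,y)|\lesssim\lambda^d(1+\lambda^m|t_1-t_0|)^{-d/2}.$$

*Proof.* Taking adjoints if necessary, write $t_1-t_0=\theta\tau$ with $0\le\theta\le\theta_0$. Put
$$L=\theta^{1/2}\ell,\qquad R=\lambda L=\big(\lambda^m(t_1-t_0)\big)^{1/2}.$$
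Unitarity and Bernstein's inequality give $|K_\lambda|\lesssim\lambda^d$. So we may assume $R\ge1$, and must show $|K_\lambda|\lesssim L^{-d}$.

*Rescaling.* Substitute $(t_0+\theta\tau t,\,Lx)$ for $(t,x)$. On $0\le t\le1$ the Hamiltonian becomes
$$H=W\cdot\xi+R^2Q(\tilde A,\xi/R),\qquad W=\theta\tau L^{-1}V_\ell,\qquad\tilde A=A_\ell,$$
where $V_\ell$ and $A_\ell$ are evaluated at $(t_0+\theta\tau t,Lx)$. By the chain rule,
$$\begin{aligned}\nabla W&=\theta\tau\nabla V_\ell,& R\nabla^kW&=\theta\tau\lambda L^k\nabla^kV_\ell,\\ R\nabla\tilde A&=\theta\tau\lambda^{m-1}\nabla A_\ell,& R^2\nabla^k\tilde A&=\theta\tau\lambda^mL^k\nabla^kA_\ell .\end{aligned}$$
Since $L\le\ell$ and $R\ge1$, (3) shows that $\nabla W$, $R\nabla^2W$, $R\nabla\tilde A$ and $R^2\nabla^2\tilde A$ belong to $\theta\mathcal B$. Hence
$$H_{\xi\xi}=Q_{\omega\omega}(\tilde A,\xi/R)\in\mathcal B,\qquad H_{x\xi}\in\theta\mathcal B,\qquad H_{xx}(t,x,\zeta)\in\theta\mathcal B\ \text{ uniformly for }|\zeta|\lesssim R.\tag{6}$$

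*The rays spread.* Fix $y$, and let $(x_t,\xi_t)$ be the ray starting from $(y,\xi)$, where $|\xi|\le9R$. Since $|\dot\xi_t|\lesssim\theta(|\xi_t|+R)$, we have $\xi_t=\xi+O(\theta R)$. Thus Lemma 3 applies to these rays, with uniform constants.

In the original variables, rays have speed $O(\tau^{-1})$, so they travel a distance $O(\theta)$. The uniform continuity of $A$ therefore gives
$$H_{\xi\xi}(t,x_t,\xi_t)=M(\xi/R)+o(1),\qquad M(\omega):=Q_{\omega\omega}(\tilde A(0,y),\omega).$$
Here $o(1)\to0$ as $\theta\to0$, uniformly in all other parameters.

The matrices $X=\partial_\xi x_t$ and $\Xi=\partial_\xi\xi_t$ start from $0$ and $\mathrm{Id}$. By (6), they satisfy
$$\dot X=H_{\xi\xi}\,\Xi+O(\theta)X,\qquad \dot\Xi=O(\theta)X+O(\theta)\Xi .$$
Thus $X=O(1)$, $\Xi=\mathrm{Id}+O(\theta)$, and
$$\partial_\xi x_1=M(\xi/R)+o(1).$$

The Hessian of $|\omega|^m$ has eigenvalues $m(m-1)|\omega|^{m-2}$ (radial) and $m|\omega|^{m-2}$ (tangential), and $m\neq1$. By a linear change of variables, $M(\omega)^{-1}$ is uniformly bounded for $\frac18\le|\omega|\le8$. Also, $M$ is uniformly Lipschitz.

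Choose $\delta$ and $\theta_0$ small, and cover $\mathcal C=\{R/8\le|\xi|\le8R\}$ by $O(1)$ balls of radius $\delta R$ centred in $\mathcal C$. On each ball, $\partial_\xi x_1$ is within $\frac12\|M_0^{-1}\|^{-1}$ of the value $M_0$ of $M(\xi/R)$ at the centre. So $\xi\mapsto x_1$ is injective on that ball, with Jacobian bounded away from zero. Changing variables on each ball gives
$$\int_{\mathcal C}\langle x-x_1(y,\xi)\rangle^{-d-1}\,d\xi\lesssim1.\tag{7}$$

*Superposition.* The rescaled $P_\lambda$ localizes to frequencies in $[R/4,4R]$. Every $v$ with such a spectrum satisfies
$$v=(2\pi)^{-d}\int_{\mathcal C}\int\varphi_{y,\xi}\,v(y)\,dy\,d\xi .$$
Indeed, the Fourier transform of the right side is $(2\pi)^{-d}\hat v(\zeta)\int_{\mathcal C}\hat\varphi(\zeta-\xi)\,d\xi=\varphi(0)\hat v(\zeta)$.

On such functions, the rescaled propagator $\tilde U$ from time $0$ to time $1$ therefore acts by the kernel
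$$(2\pi)^{-d}\int_{\mathcal C}(\tilde U\varphi_{y,\xi})(x)\,d\xi .$$
Apply Lemma 3 with $N=d+2$, use (7), and undo the scaling. We find that $U_\lambda(t_1,t_0)$ acts on the range of $P_\lambda$ by a kernel $k$ with
$$|k(x,y)|\lesssim L^{-d}\big\langle \operatorname{dist}(x,\Sigma_y)/L\big\rangle^{-1}.\tag{8}$$
Here $\Sigma_y$ is the set of positions at time $t_1$ of the rays of $h_\lambda$ that leave $y$ at time $t_0$ with $\lambda/8\le|\xi|\le8\lambda$. Since $P_\lambda$ is uniformly bounded on $L^1$ and $L^\infty$, we get $|K_\lambda|\lesssim L^{-d}$. ∎

### Step 3. Summation

Split $I$ into intervals $J$ with $\tau\lesssim|J|\le\theta_0\tau$. Since $2/p\le d/2$, Proposition 4 gives $|K_\lambda|\lesssim\lambda^{d-2m/p}|t_1-t_0|^{-2/p}$ for $t_0,t_1\in J$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality yield
$$\|P_\lambda U_\lambda(\cdot,t_0)v\|_{L^p(J;L^\infty)}\lesssim\lambda^{d/2-m/p}\|v\|_2\qquad(t_0\in J).$$
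Apply Duhamel's formula to (4) from time $t_0$, and average over $t_0\in J$. By Minkowski's and Hölder's inequalities,
$$\|u_\lambda\|_{L^p(J;L^\infty)}\lesssim\lambda^{d/2-m/p-\sigma}\,\tau^{-1}\int_Jc_\lambda\,dt\lesssim\lambda^{d/2-\sigma}(\tau\lambda^m)^{-1/p}\|c_\lambda\|_{L^p(J)} .$$
In both cases $(\tau\lambda^m)^{1/p}=\lambda^{\mu_p}$. Take $p$-th powers and sum over $J$ and $\lambda$:
$$\int_I\sum_\lambda\big(\lambda^{\sigma-d/2+\mu_p}\|u_\lambda(t)\|_\infty\big)^p\,dt\lesssim\int_I\sum_\lambda c_\lambda(t)^p\,dt\lesssim1.$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 1

All Sobolev bounds in this section are uniform in $t\in I$. Let
$$\Lambda=\big((1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2\big)^{1/2}.$$
We quote the reductions of Alazard, Burq and Zuily.

**Gravity** ([ABZ3, §§3–4, in particular Proposition 4.10], for $s>1+\frac d2$). One has $a-g\in H^{s-1/2}$, $(\partial_t+V\cdot\nabla)a\in L^\infty$, and
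$$\operatorname{div}V\equiv-G(\eta)B\equiv-T_\Lambda B\pmod{H^{s-1/2}}.\tag{9}$$
Each component of
$$u=V+\langle D\rangle^{-s}\big(T_{\nabla\eta}\langle D\rangle^sB-iT_{\sqrt{a/\Lambda}}\langle D\rangle^s\nabla\eta\big)$$
solves (1) with $\gamma=\sqrt{a\Lambda}$ and $u,f\in H^s$.

**Gravity-capillary** ([ABZ1, Corollary 4.9], for $s>2+\frac d2$). One has $B,V\in C(I;H^{s-1})$. There are positive smooth functions $b_1,b_2$ of $(\nabla\eta,\xi)$, even and homogeneous in $\xi\ne0$ of degrees $\frac12$ and $0$, and symbols $b_3\in\Gamma_0^{-1/2}$, $\gamma'\in\Gamma_0^{1/2}$, such that
$$u=T_{b_1+b_3}\eta+iT_{b_2}(\psi-T_B\eta)\in H^s$$
satisfies
$$(\partial_t+T_V\cdot\nabla+iT_{\gamma+\gamma'})u\in H^s,\qquad\gamma=\Big(\frac{\Lambda^2}{1+|\nabla\eta|^2}\Big)^{3/4}.$$

### The estimate for $u$

In both cases $\gamma$ has the form required in (1), and Sobolev embedding gives the spatial regularity of $V$ and $A$ in the table. The functions $V$ and $\nabla\eta$ are uniformly continuous. So is $a$, since it is Hölder in $x$ and Lipschitz along the flow of $V$. In case (C), the term $T_{\gamma'}u\in H^{s-1/2}$ goes into $f$.

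Theorem 2 therefore gives $u\in L^pC_*^{s-d/2+\mu_p}$ whenever $2<p<\infty$ and $pd\ge4$.

### The original unknowns

Let $\mathcal E^\sigma$ be the space of functions
$$T_b\operatorname{Re}u+T_{b'}\operatorname{Im}u+w,$$
where $w\in H^{\sigma+1/2}$ and the (matrix) symbols $b,b'\in\Gamma^{s-\sigma}_{1/2}$ are homogeneous of degree $s-\sigma$. By (P1), Sobolev embedding and $\mu_p<\frac12$,
$$\mathcal E^\sigma\subset L^pC_*^{\sigma-d/2+\mu_p}.\tag{10}$$
By (P2), $T_c$ maps $\mathcal E^\sigma$ to $\mathcal E^{\sigma-k}$ if $c\in\Gamma^k_{1/2}$ is homogeneous of degree $k$.

*Case (C).* Modulo $H^{s+1/2}$, we have $\operatorname{Re}u\equiv T_{b_1}\eta$ and $\operatorname{Im}u\equiv T_{b_2}\psi$. Applying $T_{1/b_1}$ and $T_{1/b_2}$ gives $\eta\in\mathcal E^{s+1/2}$ and $\psi\in\mathcal E^s$.

*Case (G).* By (P2), modulo $H^{s+1/2}$,
$$\operatorname{Re}u\equiv V+T_{\nabla\eta}B,\qquad\operatorname{Im}u\equiv-T_{\sqrt{a/\Lambda}}\nabla\eta .$$
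Take divergences and use (9). Modulo $H^{s-1/2}$,
$$\operatorname{div}\operatorname{Re}u\equiv T_{i\xi\cdot\nabla\eta-\Lambda}B,\qquad\operatorname{div}\operatorname{Im}u\equiv T_{|\xi|^2\sqrt{a/\Lambda}}\,\eta .$$
Both symbols are elliptic. Inverting them with (P2) gives $B\in\mathcal E^s$ and $\eta\in\mathcal E^{s+1/2}$, and then $V\in\mathcal E^s$. Finally, by (P3) and (P1),
$$\nabla(\psi-T_B\eta)=V+(B\nabla\eta-T_B\nabla\eta)-T_{\nabla B}\eta\in H^s .$$
Hence $\psi-T_B\eta\in H^{s+1}$, and $\psi\in\mathcal E^{s+1/2}$.

### Conclusion

If $d\ge2$, choose $p>2$ so close to $2$ that $\mu_p>\mu$. Then (10) proves Theorem 1.

If $d=1$, take $p=4$. Then (10) proves (G) unless $r$ or $r+\frac12$ is an integer $k$. In that case $C^k_*$ is larger than $W^{k,\infty}$, and we must still bound the $k$-th derivative of the unknown concerned. This derivative lies in $\mathcal E^{3/8}$, so the following lemma completes the proof.

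## 6. Integer exponents in dimension one

**Lemma 5.** In case (G) with $d=1$, every solution of (1) with $\sigma=\frac38$ belongs to $L^4(I;L^\infty)$. Moreover, $\mathcal E^{3/8}\subset L^4(I;L^\infty)$.

*Proof.* We use the fact that different dyadic frequencies move at different speeds relative to the fluid.

By (4) and Duhamel's formula, the first claim follows if
$$(v_\lambda)\mapsto\sum_\lambda\lambda^{-3/8}P_\lambda U_\lambda(\cdot,t_0)v_\lambda$$
is bounded from $\ell^2L^2$ to $L^4(J;L^\infty)$, uniformly in $t_0\in J$. By $TT^*$ and Hardy–Littlewood–Sobolev, it suffices to show $\sum_\lambda\lambda^{-3/4}|K_\lambda|\lesssim\theta^{-1/2}$ when $t_1-t_0=\theta\in(0,\theta_0]$. With $L=\theta^{1/2}\lambda^{-3/4}$ and $R=\theta^{1/2}\lambda^{1/4}$ as before, this reads
$$\sum_\lambda L\,|K_\lambda(x,y)|\lesssim1.\tag{11}$$
The terms with $R\le1$ are $O(R)$ and sum geometrically.

Let $R\ge1$. Let $Y_t(y)$ be the flow of $V$ from time $t_0$; it is uniformly Lipschitz in $y$. Along any ray defining $\Sigma_y$, the difference $e=x_t-Y_t(y)$ satisfies, by (3),
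$$\dot e=\tfrac12A_\ell^{1/4}|\xi_t|^{-1/2}\operatorname{sgn}\xi_t+O(|e|+\lambda^{-1}),\qquad e(t_0)=0 .$$
The main term has constant sign and size comparable to $\lambda^{-1/2}$. For $\theta_0$ small and $\lambda$ large, $|e(t_1)|$ is therefore comparable to $\theta\lambda^{-1/2}=RL$. Say it lies in $[cRL,CRL]$, and put
$$w_\lambda(x,y)=\operatorname{dist}\big(|x-Y_{t_1}(y)|,\,[cRL,CRL]\big).$$
Then (8) gives $L|k|\lesssim\langle w_\lambda/L\rangle^{-1}$. The same bound holds for $K_\lambda$, because $w_\lambda$ is uniformly Lipschitz and $P_\lambda$ is convolution with a Schwartz kernel at scale $\lambda^{-1}\le L$.

Fix $x$ and $y$. Only $O(1)$ dyadic values of $\lambda$ satisfy $\frac c2RL\le|x-Y_{t_1}(y)|\le2CRL$, and each contributes $O(1)$ to (11). For all other values, $w_\lambda\gtrsim RL$. Their contributions are $O(1/R)$ and sum geometrically. This proves (11).

For the second claim, note that $H^{7/8}\subset L^\infty$. Using complex conjugation, it suffices to treat $T_bu$, where $u$ is the function of Section 5 and $b\in\Gamma^{s-3/8}_{1/2}$ is homogeneous. In one dimension,
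$$b=\sum_\pm b_\pm(t,x)\,n_\pm(\xi),\qquad n_\pm=\mathbf 1_{\pm\xi>0}|\xi|^{s-3/8},\qquad b_\pm\in L^\infty W^{1/2,\infty}.$$
By (P2), $v_\pm=T_{n_\pm}u$ solves (1) with $\sigma=\frac38$. So $v_\pm\in L^4L^\infty$ by the first claim. Finally,
$$T_bu=\sum_\pm b_\pm v_\pm-\sum_\pm\sum_\nu(b_\pm-S_{\nu/8}b_\pm)\Delta_\nu v_\pm .$$
By Bernstein's inequality, the terms of the last sum are $O(\nu^{-1/2}\nu^{1/8})$ in $L^\infty$, so that sum is bounded. ∎

## References

[A1] A. Ai, *Low regularity solutions for gravity water waves*, Water Waves 1 (2019), 145–215.

[A2] A. Ai, *Low regularity solutions for gravity water waves II: the 2D case*, arXiv:1811.10504.

[A3] A. Ai, *Improved low regularity theory for gravity-capillary waves*, arXiv:2308.16176.

[ABZ1] T. Alazard, N. Burq, C. Zuily, *On the water-wave equations with surface tension*, Duke Math. J. 158 (2011), 413–499.

[ABZ2] T. Alazard, N. Burq, C. Zuily, *Strichartz estimates for water waves*, Ann. Sci. Éc. Norm. Supér. 44 (2011), 855–903.

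[ABZ3] T. Alazard, N. Burq, C. Zuily, *On the Cauchy problem for gravity water waves*, Invent. Math. 198 (2014), 71–163.

[ABZ4] T. Alazard, N. Burq, C. Zuily, *Strichartz estimates and the Cauchy problem for the gravity water waves equations*, arXiv:1404.4276.

[BC] H. Bahouri, J.-Y. Chemin, *Équations d'ondes quasilinéaires et estimations de Strichartz*, Amer. J. Math. 121 (1999), 1337–1377.

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004), 569–605.

[H] K. Hepp, *The classical limit for quantum mechanical correlation functions*, Comm. Math. Phys. 35 (1974), 265–277.

[IPT] M. Ifrim, B. Pineau, D. Tataru, *Rough global solutions for 3D gravity waves with nonlocalized data*, arXiv:2611.36584.

[KT] H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005), 217–284.

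[M] G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems*, Edizioni della Normale, Pisa, 2008.

[N] H. Q. Nguyen, *Sharp Strichartz estimates for water waves systems*, arXiv:1512.02359.

[S] H. F. Smith, *A parametrix construction for wave equations with $C^{1,1}$ coefficients*, Ann. Inst. Fourier 48 (1998), 797–835.

[T] D. Tataru, *Phase space transforms and microlocal analysis*, in Phase Space Analysis of Partial Differential Equations II, Scuola Normale Superiore, Pisa, 2004.

[Z] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
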